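# Ritt's theorems for rational functions with a pole of high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich and Zieve extended both theorems of Ritt from polynomials to rational functions with at most two poles. We show that no bound on the number of poles is needed: one point whose multiplicity exceeds a third of the degree is enough. For such functions we prove the first Ritt theorem and describe all double decompositions. The constant 1/3 is optimal in both statements. For maps between arbitrary compact Riemann surfaces, the optimal constant in the first Ritt theorem is 1/2.

## 1. Introduction

A rational function $L\in\mathbb C(z)$ of degree at least two is *indecomposable* if it is not a composition of two functions of smaller degree. A *maximal decomposition* of $L$ is a representation of $L$ as a composition of indecomposable functions. Two decompositions are *equivalent* if they differ only by Möbius transformations $\mu\circ\mu^{-1}$ inserted between neighbouring terms. Two maximal decompositions are *weakly equivalent* if, up to equivalence, they are linked by steps that replace two neighbouring terms by two indecomposable functions with the same composition.

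Ritt [R] proved two theorems about polynomials. The first says that all maximal decompositions of a polynomial are weakly equivalent. The second describes the double decompositions
$$L=A\circ C=B\circ D. \tag{1.1}$$
Pakovich [P1, Theorem 1.1] and Zieve [Z] extended both theorems to the class $\mathcal R_2$ of rational functions having a fibre with at most two points. This extension is closely tied to the work of Bilu and Tichy [BT]. Kuperberg and Zieve [KZ], and Muzychuk and Pakovich [MP], then proved the first theorem for permutation groups containing an element with at most two cycles. Their papers also show that it fails for a function of degree 12 with three poles of order four.

Much less is known about (1.1) for general rational functions. Call the pair $A,B$ *irreducible* if the curve $A(x)=B(y)$ is irreducible. By [P2], if this curve is irreducible of genus zero and $\deg B\ge 84\deg A$, then the Galois closure of $\mathbb C(z)/\mathbb C(A)$ has genus at most one. Reducible pairs of polynomials were recently classified in [BKN].

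In this paper we replace the number of poles by the quantity
$$\delta(L)=\frac{\max_z \operatorname{mult}_zL}{\deg L}.$$
Functions in $\mathcal R_2$ have $\delta\ge 1/2$, and the counterexample above has $\delta=1/3$. We treat the whole range $\delta>1/3$. It includes every function with three poles not all of the same order, as well as functions with arbitrarily many points in every fibre.

In Section 2 we attach a bipartite graph to (1.1) and classify the graphs that can occur. The graph and the reduction by twins appear, for elements with two cycles, in [KZ]. In Section 3 we treat irreducible pairs by a genus computation in the tradition of [R], [BT], [P1]. When $A$ and $B$ are both polynomials we quote [P1]. Section 4 deals with reducible pairs. Section 5 completes the proofs, using an induction like the one in [P1, Section 5].

Let $T_n$ be the Chebyshev polynomial and $J_n=\frac12(z^n+z^{-n})$, so that $T_n\circ J_1=J_1\circ z^n=J_n$. For a rational function $R$ and coprime integers $n\ge1$ and $r$, put
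$$F=z^rR(z^n),\qquad F^*=z^rR^n(z).$$
We call $R$ *$k$-symmetric* if $R(z)R(1/z)$ is a constant $\omega$ with $\omega^k=1$.

A rational function is *spherical* if its Galois closure has genus zero. Up to Möbius transformations on both sides, the spherical functions are $z^n$, $T_n$, $J_n$, and finitely many *polyhedral* functions. The latter have three branch points, of orders $(2,3,k)$ with $3\le k\le5$, and their degrees divide 24 or 60. They are listed in [P3].

**Theorem 1.1.** *Let $L$ be a rational function with $\delta(L)>1/3$, and suppose (1.1) holds. Then there are rational functions such that*
$$A=U\circ\tilde A,\quad B=U\circ\tilde B,\quad C=\tilde C\circ W,\quad D=\tilde D\circ W,\quad \tilde A\circ\tilde C=\tilde B\circ\tilde D,$$
*with $\mathbb C(\tilde C,\tilde D)=\mathbb C(z)$, and, up to equivalence and an interchange of the two decompositions, one of the following holds.*

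1. $\tilde A=z^n,\ \ \tilde C=F,\ \ \tilde B=F^*,\ \ \tilde D=z^n$.
2. $\tilde A=T_n,\ \ \tilde C=J_1\circ F,\ \ \tilde B=J_1\circ F^*,\ \ \tilde D=z^n$.
3. $\tilde A=J_n,\ \ \tilde C=F,\ \ \tilde B\circ J_1=J_1\circ F^*,\ \ \tilde D=J_n$, *where $R$ is $n$-symmetric.*
4. $\tilde A=T_{ln},\ \ \tilde C\circ V=J_1\circ F,\ \ \tilde B\circ J_1=J_l\circ F^*,\ \ \tilde D\circ V=J_n$, *where $l\ge1$, $R$ is $ln$-symmetric, and $V$ is a rational function.*
5. *The pair $\tilde A,\tilde B$ is irreducible, and $\tilde A$ is $T_3$, $T_4$, $T_5$, $J_2$, or a polyhedral function of degree at most 12.*
6. *The pair $\tilde A,\tilde B$ is irreducible, $\tilde A=z^4(z-1)$, and $\tilde B$ has the same three branch points as $\tilde A$. Over the points where $\tilde A$ has multiplicities $(5),(4,1),(2,1,1,1)$, the function $\tilde B$ has multiplicities*
$$(5),\ (3,2),\ (2,1,1,1)\qquad\text{or}\qquad(5,3),\ (4,4),\ (2,2,1,1,1,1).$$

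*Furthermore, any two maximal decompositions of $L$ are weakly equivalent and have the same degrees up to order. Both assertions fail for a function with $\delta(L)=1/3$.*

In case 5 we do not give a formula for $\tilde B$. The admissible functions are those that form an irreducible pair with $\tilde A$ and whose multiplicities satisfy equation (3.1) below. Types 1–6 of [P1, Theorem 1.1] fall under our cases 1, 1, 4, 2, 4, 5, respectively.

Without the genus-zero hypothesis, the threshold is different.

**Theorem 1.2.** *Let $G$ be a transitive permutation group of degree $N$ containing an element with a cycle of length at least $N/2$. Then any two maximal chains of subgroups from a point stabilizer to $G$ are linked by replacements of one subgroup at a time, and have the same indices up to order. Hence the first Ritt theorem holds for maps of compact Riemann surfaces with $\delta\ge1/2$. The constant $1/2$ cannot be lowered.*

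## 2. Double decompositions and bipartite graphs

### 2.1. Preliminaries

Multiplicities multiply under composition, so $\delta(U\circ V)\le\delta(U)\delta(V)$. Hence every compositional factor of $L$ has $\delta\ge\delta(L)$.

Call (1.1) *reduced* if $\mathbb C(C,D)=\mathbb C(z)$ and $\mathbb C(C)\cap\mathbb C(D)=\mathbb C(L)$. By Lüroth's theorem, every double decomposition becomes reduced after a common left factor $U$ and a common right factor $W$ are removed.

Let (1.1) be reduced, and let $E,X,Y$ be the fibres of $L,A,B$ over a generic point. The map $(C,D)$ embeds $E$ in $X\times Y$, so $E$ is the edge set of a connected bipartite graph $\Gamma$. The monodromy group $G$ of $L$ preserves the two sides and is transitive on edges. A point of multiplicity $k$ gives an element of $G$ with an edge orbit of length $k$. The pair $A,B$ is irreducible exactly when $\Gamma$ is complete bipartite.

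Write $N(x)$ for the set of neighbours of a vertex $x$. Two distinct vertices are *twins* if they have the same neighbours. Identifying twins gives a twin-free graph $\bar\Gamma$, and the edges of $\Gamma$ above one edge of $\bar\Gamma$ form a complete bipartite graph. Since these identifications are $G$-invariant, they give factorizations
$$A=\bar A\circ P,\qquad B=\bar B\circ Q,\qquad L=\bar L\circ W, \tag{2.1}$$
and a reduced double decomposition $\bar L=\bar A\circ\bar C=\bar B\circ\bar D$ with graph $\bar\Gamma$.

### 2.2. Graphs with a long orbit of edges

**Proposition 2.1.** *Let a finite group $G$ act on a connected twin-free bipartite graph $\Gamma$, preserving the sides and transitively on the edge set $E$. Suppose $g\in G$ has an edge orbit $O$ with $|O|>|E|/3$. Then one of the following holds.*

*a) $\Gamma$ is a single edge.*

*b) $\Gamma$ is a cycle of length at least six.*

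*c) $\Gamma$ is obtained from $K_{d,d}$, $d\ge2$, by inserting a vertex in each edge. The element $g$ preserves the two halves of $K_{d,d}$, and has cycles of lengths $p\ne p'$ on them with $\operatorname{lcm}(p,p')>2d^2/3$. In this case $|O|<|E|/2$.*

*Proof.* Let the vertices of the sides $X,Y$ have degrees $d,d'$. We may assume $d,d'\ge2$, since otherwise a) holds. The ends of $O$ form $g$-cycles $X_0\subset X$ and $Y_0\subset Y$. Put $c=|O|/|X_0|$ and $c'=|O|/|Y_0|$. These integers are coprime, and $c>d/3$, $c'>d'/3$.

Every $g$-orbit on $X_0\times Y_0$ has length $|O|$. It is a disjoint union of complete bipartite graphs, each with $c'$ vertices in $X_0$ and $c$ in $Y_0$. Call two vertices on the same side of such a component of $O$ *mates*. Mates in $X_0$ differ by a power of $g$ that fixes $Y_0$ pointwise, so they have the same neighbours in $Y_0$. The same holds with the sides interchanged.

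The set $O^*$ of all edges between $X_0$ and $Y_0$ consists of $e$ orbits, where $e\in\{1,2\}$. A random $G$-translate of $O^*$ contains a given edge with probability greater than $e/3$.

Let $\Delta$ be the graph on $X$ whose edges are the $G$-translates of pairs of mates. Adjacent vertices of $\Delta$ have at least $ec$ common neighbours in $\Gamma$. On the other hand, two vertices of $X_0$ with different neighbourhoods in $Y_0$ have at most $d-c$ common neighbours. This proves:

$(*)$ *Suppose $(e+1)c>d$. If $x,x'$ are adjacent in $\Delta$ and $y\in N(x)\setminus N(x')$, then no translate of $O^*$ contains both $xy$ and an edge at $x'$.*

Such a vertex $y$ always exists, because $\Gamma$ is twin-free.

Suppose $e=2$. Then $(*)$ applies, while any two edges lie in a common translate of $O^*$. So $\Delta$ has no edges and $c'=1$. By symmetry $c=1$. Hence $d=d'=2$, and b) holds.

Suppose $e=1$. Counting the edges that meet $X_0\cup Y_0$ gives
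$$|O|\,(d/c+d'/c'-1)\le|E|<3|O|.$$
After interchanging the sides if necessary, we have $d<2c$. Thus $c\ge2$ and $(*)$ applies.

If $x_1x_2x_3$ were a triangle of $\Delta$, we could choose $y_k\in N(x_k)\setminus N(x_{k+1})$, with indices modulo 3. No translate of $O$ would contain two of the three edges $x_ky_k$, which is impossible. So $\Delta$ has no triangles, and $c'\le2$.

*Case $c'=2$.* Here $c\ge3$ is odd and $d'\le5$. The edges of $\Delta$ form one $G$-orbit, so adjacent vertices of $\Delta$ have a constant number $\lambda$ of common neighbours in $\Gamma$, with $d/2<\lambda<d$. Let $k$ be the valency of $\Delta$, and $k'\ge1$ the valency of the subgraph it induces on a set $N(y)$. Double counting gives $k\lambda=dk'$, so $k'<k<2k'$. As there are no triangles and $d'\le5$, we have $k'\le2$. Therefore $k'=2$, $k=3$, and $N(y)$ is connected in $\Delta$.

Take $y\in Y_0$, with neighbours $x,x'\in X_0$. The element $h=g^{|X_0|}$ fixes $x$ and $x'$. An automorphism of a cubic graph that fixes two adjacent vertices acts on their component with order a power of 2. So some $h^{2^s}$ fixes $N(y)$, and hence fixes $y$. But the $h$-orbit of $y$ has odd length $c\ge3$, a contradiction.

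*Case $c'=1$.* Here $d'=2$, so $Y$ is the edge set of a connected simple regular graph $\Delta'$ on $X$, and $|Y_0|>2|Y|/3$. Each edge in $Y_0$ has one end in $X_0$, and the other ends form a different $g$-cycle $X_1$. So $Y_0$ is a disjoint union of complete bipartite subgraphs of $\Delta'$.

Any three edges of $\Delta'$ lie in a common translate of $Y_0$. Hence every walk of length three joins adjacent vertices, and by induction so does every walk of odd length. Thus $\Delta'=K_{d,d}$.

If $g$ exchanged the halves, there would be only $|X_0||X_1|/2\le d^2/2$ edges between $X_0$ and $X_1$. So $g$ preserves the halves. With $p=|X_0|$ and $p'=|X_1|$ we have $|O|=|Y_0|=\operatorname{lcm}(p,p')>2d^2/3$. It follows that $p\ne p'$ and $|O|<d^2=|E|/2$. □

## 3. Solutions of equation (1.1) for irreducible pairs

**Theorem 3.1.** *Let (1.1) be reduced, with $A,B$ irreducible and $\delta(L)>1/3$. Then one of $A,B$ is spherical, or case 6 of Theorem 1.1 holds up to Möbius transformations and an interchange of $A$ and $B$.*

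### 3.1. Genus formula and related lemmas

Put $n=\deg A$ and $m=\deg B$, so that $\deg L=nm$. Let $\alpha_t$ and $\beta_t$ be the collections of multiplicities of $A$ and $B$ over $t$. Define
$$\nu_t=\operatorname{lcm}\alpha_t,\qquad \rho_t(b)=\sum_{a\in\alpha_t}\bigl(a-\gcd(a,b)\bigr),\qquad r_t=\rho_t(1).$$
The function $A$ is spherical if and only if $\sum_t(1-1/\nu_t)<2$; see [P3].

Above a pair of points with multiplicities $a$ and $b$, the curve $A(x)=B(y)$ has $\gcd(a,b)$ places, each of multiplicity $\operatorname{lcm}(a,b)$ over $t$. By the Riemann–Hurwitz formula for the projection to $y$, an irreducible such curve has genus zero exactly when
$$\sum_t\sum_{b\in\beta_t}\rho_t(b)=2n-2. \tag{3.1}$$

We may assume that a point of maximal multiplicity of $L$ is a pole. Let it lie above poles of $A$ and $B$ of orders $p$ and $q$, and write
$$\alpha_\infty=(p,a_1,\dots,a_u),\qquad \beta_\infty=(q,b_1,\dots,b_v),$$
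$$i=n-p,\qquad j=m-q,\qquad l=\gcd(p,q).$$
The hypothesis becomes
$$l\,nm<3pq, \tag{3.2}$$
so $l\le2$. **For the rest of this section we assume that neither $A$ nor $B$ is spherical.** Then $n,m\ge3$ and $p,q\ge2$.

Write $\rho=\rho_\infty$. Let $N$ be the number of poles of $L$, and let $K\ge0$ be the contribution of the finite values $t$ to (3.1). Then
$$K=2n-2-\sum_{b\in\beta_\infty}\rho(b)=N-2-(v-1)n. \tag{3.3}$$

**Lemma 3.2.** *If $\gcd(p,q)=1$, then for all $a,b\ge1$,*
$$\gcd(a,q)+\gcd(p,b)+\gcd(a,b)\le a+b+1.$$

*Proof.* If $a\mid q$, the last two terms are coprime divisors of $b$, so their sum is at most $b+1$. The case $b\mid p$ is symmetric. Otherwise, the sum of the first two terms is at most $(a+b)/2$, and so is the third term. □

Say that $t$ has *type* $(\theta,k)$ if $\rho_t(b)\ge\theta(1-b/k)$ for all $b\ge1$. This property persists when $\theta$ or $k$ is decreased.

**Lemma 3.3.** *Let $t$ be a branch point of $A$.*

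*a) The point $t$ has type $(2,\nu_t)$.*

*b) If $k\in\{2,3,4\}$ and $\nu_t\ge k$, then $t$ has type $(k,k)$. The same holds for $k=6$, provided $\alpha_t$ has an entry at least 4.*

*c) If $\nu_t\in\{2,3\}$ and $r_t\ge\theta(1-1/\nu_t)$, then $t$ has type $(\theta,\nu_t)$.*

*Proof.* a) If $\rho_t(b)=0$, then $\nu_t\mid b$. If $\rho_t(b)=1$, the only entry not dividing $b$ is a 2, so $\nu_t\mid 2b$.

b) An entry $a\ge k$ gives $\rho_t(b)\ge k-b$. If there is none, then either $k=4$ and $\alpha_t$ contains $\{3,2\}$, or $k=6$ and $\alpha_t$ contains one of $\{4,3\},\{5,2\},\{5,3\},\{5,4\}$. In each case the inequality is checked directly for $b<k$.

c) Here $\rho_t(b)=r_t$ for $b<\nu_t$. □

**Lemma 3.4.** *a) If distinct finite points have types $(\theta,k_1),\dots,(\theta,k_s)$, then*
$$\kappa m\le K+\theta(v-1),\qquad\text{where}\quad\kappa=\theta\Bigl(\sum_h(1-1/k_h)-1\Bigr).$$

*b) If $v\ge1$ and $\infty$ has type $(\theta,\theta)$, then $K+\theta(v-1)\le l-2+j+2i$. If also $l=1$ and $u\ge1$, then $K+\theta(v-1)\le j+2i-\max_h a_h$.*

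*Proof.* a) At a point of type $(\theta,k)$ we have $\theta(b-1)+\rho_t(b)\ge\theta(1-1/k)b$. Sum this over the given fibres of $B$. The total ramification of $B$ over finite points is $m+v-1$, which gives the claim.

b) Apply $\theta-\rho(b_h)\le b_h$ for $h\ge2$ in (3.3). This gives
$$K+\theta(v-1)\le l-2+j-b_1+\gcd(p,b_1)+\sum_{h=1}^u\bigl(\gcd(a_h,q)+\gcd(a_h,b_1)\bigr).$$
The first bound follows at once. For the second, apply Lemma 3.2 to $b_1$ and the largest $a_h$. □

Call $A$ *ample* if, for some $\theta\in\{2,3,4,6\}$, the point $\infty$ has type $(\theta,\theta)$ and $m\le K+\theta(v-1)$. Ampleness of $B$ is defined symmetrically.

**Lemma 3.5.** *If $A$ is not ample, it has exactly two finite branch points $t_1,t_2$. Writing $\nu_1,r_1$ for $\nu_{t_1},r_{t_1}$, and so on, we can number them so that $\nu_2=2$ and one of the following holds.*

*a) $r_2=1$. In this case $\alpha_{t_1}$ has $2-u$ entries.*

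*b) $u=0$, $\nu_1=3$, and $(n,r_1,r_2)$ is $(6,2,3)$, $(7,4,2)$ or $(9,6,2)$.*

*Proof.* We look for types giving $\kappa\ge1$ in Lemma 3.4 a). If there are at least three finite branch points, take $\theta=2$. Otherwise there are exactly two, with $\nu_1\ge\nu_2$, and
$$1/\nu_\infty+1/\nu_1+1/\nu_2\le1,\qquad r_1+r_2=n-1+u.$$

If $\nu_\infty=2$, take $\theta=2$ and use Lemma 3.3 a). If $\nu_\infty,\nu_2\ge3$, take $\theta=3$. So we may assume $\nu_2=2$. If $r_2=1$ we have a), so let $r_2\ge2$. If $\nu_\infty,\nu_1\ge4$, use the types $(4,4)$ and $(4,2)$.

In the remaining case, one of $\nu_\infty,\nu_1$ equals 3 and the other is at least 6. The fibre of order at least 6 has an entry at least 4. Indeed, otherwise it contains 2 and 3 and nothing larger, so $n\ge5$ and
$$2n-2\le\lfloor n/2\rfloor+2\lfloor n/3\rfloor+\lfloor(2n-1)/3\rfloor.$$
This forces $n=6$, with fibres $(2,2,2),(3,3),(3,2,1)$. The dessin of $A$ would then be a connected plane cubic graph with two vertices. But the faces of such a graph have degrees $(2,2,2)$ or $(4,1,1)$.

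If $\nu_\infty=3$, use the types $(3,6)$ and $(3,2)$. If $\nu_1=3$, use $(6,3)$ and $(6,2)$, which are available unless $r_1=2$ or $r_2=2$. Since $r_2\le n/2$ and $r_1\le2n/3$, these exceptions give $n\le6-2u$ and $n\le9-3u$, respectively. If $u\ge1$, the shape of $\alpha_\infty$ forces $n\ge7$, which is impossible. So $u=0$ and $n\ge6$. As $r_1$ is even, b) follows. □

In case a) we use a more precise inequality. Put
$$\Phi=\sum_{b\in\beta_{t_1}}\bigl(2-\rho_{t_1}(b)\bigr),\qquad \Phi'=\sum_{h=1}^v\bigl(2-\rho(b_h)\bigr).$$
By Lemma 3.3 a), $\Phi\le2m/\nu_1$ and $\Phi'\le2j/\nu_\infty$.

The sum of $2(b-1)+\rho_t(b)$ over the three branch points of $A$ is at most $2(2m-2)+2n-2$. Over $t_2$ each term is at least $b$. Hence
$$m-\Phi+\rho(q)\le2n-4+\Phi'. \tag{3.4}$$
If equality holds, then $B$ has no other branch points and all entries of $\beta_{t_2}$ are at most 2.

### 3.2. Proof of Theorem 3.1. Part 1: one of the functions is a polynomial

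Let $u=0$, so $p=n$ and $i=0$. If also $v=0$, then $L$ has $l\le2$ poles. By [P1, Section 8], in an irreducible pair of polynomials whose curve is parametrized by Laurent polynomials, one member is $z^k$, $T_k$ or $3z^4-4z^3$, up to linear changes. All of these are spherical. So $v\ge1$.

The point $\infty$ has type $(\theta,\theta)$ for every $\theta\le n$. Lemma 3.4 b) and (3.2) give
$$K+\theta(v-1)\le j<(1-l/3)m.$$
Thus $A$ is not ample, and Lemma 3.5 applies. For $\theta=2$ we have $\kappa=1-2/\nu_1\ge1/3$. Therefore $l=1$ and $\nu_1\le5$. Recall that $q\ge2$ and that $q$ is coprime to $n$.

Consider case b). For $n=7,9$, the types $(4,3),(4,2)$ give $\kappa=2/3$, which is too large. For $n=6$, the types $(3,3),(3,2)$ give
$$m/2\le2+\sum_h(3-\rho(b_h))\le2+j/2.$$
Then $q\le4$, which is impossible.

Consider case a). Since $1/n+1/\nu_1\le1/2$, the fibre $\alpha_{t_1}$ is one of
$$(5,1),\quad(3,3),\quad(4,2),\quad(4,4),\quad(5,5),\quad(4,1).$$
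Inequality (3.4) reads $m-\Phi\le n-3+\Phi'$.

For $(5,1)$ this gives $3m/5\le3+j/3$, which is impossible because $q\ge5$ and $j\ge1$.

For the next four fibres, let $\pi=3,2,2,5$, respectively. Then $\pi\nmid q$. The collections $\beta_\infty$ and $\beta_{t_1}$ have the same sum, so some other entry of one of them is not divisible by $\pi$. That entry contributes at least $\rho_0=4,3,6,8$, respectively, to (3.1). Hence
$$\Phi+\Phi'<2m/\nu_1+2j/n+2-\rho_0.$$
As $1-2/\nu_1\ge2/n$, we obtain $(1-2/\nu_1)q<n-1-\rho_0$. This gives $q<3$, $q<4$, $q<2$, $q<2$, respectively, and each is impossible.

For $(4,1)$ we have $m/2\le2+\Phi'\le2+2j/5$. So $q\le3$, and $j<2q\le6$. A term of $\Phi'$ equals $2$ if $5\mid b_h$ and $-2$ otherwise. Therefore $\beta_\infty=(3,5)$, and equality holds throughout. Then $\Phi=4$ gives $\beta_{t_1}=(4,4)$, and (3.1) gives $\beta_{t_2}=(2,2,1,1,1,1)$. This is the second alternative in case 6.

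By symmetry, we may assume from now on that $u,v\ge1$.

### 3.3. Proof of Theorem 3.1. Part 2: both functions are ample

Lemma 3.4 b) gives $q\le2i$ and $p\le2j$. Since $nm\ge(\sqrt{pq}+\sqrt{ij})^2\ge9pq/4$, we have $l=1$. Inequality (3.2) now yields
$$ij<0.54\,pq,\qquad \frac ip+\frac jq+\frac{ij}{pq}<2, \tag{3.5}$$
and the second bound of Lemma 3.4 b) yields
$$q\le(2-1/u)\,i,\qquad p\le(2-1/v)\,j. \tag{3.6}$$

Assume $u\ge v$. The symmetric form of (3.3) gives $N-2\ge(u-1)m$. Also $N\le1+i+j+\min(vi,uj)$. Hence
$$(v+1)i>(u-1)q+(u-2)j,\qquad i+2j>(u-1)q. \tag{3.7}$$
Put $y=j/q$, and let $S$ be the sum in the second inequality of (3.5).

*Case $v=1$.* Here $p\le j$. We also have $q\le3i/2$, by (3.6) if $u\le2$ and by (3.7) if $u\ge3$. This contradicts $ij<0.54\,pq$.

*Case $u\ge4$.* By (3.7), $5i>3q+2j$ and $i+2j>3q$. By (3.6), $S>\frac{i}{2j}+y+\frac{i}{2q}$. If $y\le1$, then $i>j$ and $S>\frac12+\frac32$. If $y>1$, then $S>\frac12+\frac{3}{10y}+\frac{6y}{5}>2$. Both contradict (3.5).

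*Case $u=3$, $v=2$.* Here $3i>2q+j$ and $p\le3j/2$. So $S>\frac23+\frac4{9y}+\frac{11y}9>2$, a contradiction.

There remain the cases $u=v=w\in\{2,3\}$, which are symmetric in $A$ and $B$. Put $\mu=\min(i,j)\ge w$. Applying Lemma 3.2 to the pairs $(a_h,b_h)$ gives
$$N\le1+w+i+j+(w-1)\mu. \tag{3.8}$$

*Case $w=3$.* Assume $q>p$. From $N-2\ge2m$ and (3.8) we get $i+j\ge2q-2\ge2p$. So $ij\ge3p$, and
$$qi+pj+ij\ge p(2q-2)+3p>2pq,$$
contrary to (3.5).

*Case $w=2$.* Let $\theta$ be the smaller of the two numbers witnessing the ampleness of $A$ and $B$, and put $s=p+q$. Ampleness and (3.3) give $n+m-\theta\le N-2$. Evaluating the type condition at $\infty$ for $b=1$ gives $\theta\le\min(n,m)-2$. Together with (3.8) and (3.2), we have
$$\mu\ge s-1-\theta,\qquad \mu(s+\mu)<2pq\le(s^2-1)/2.$$

Since $\theta\le6$, these inequalities give $s\le10$. Then $nm<3pq\le63$, so $\theta\le4$. The same inequalities now give $s\le7$. Then $nm<36$, so $\theta\le3$. As $p,q\ge2$ are coprime, either $s=7$ and $\mu\ge3$, or $s=5$ and $\mu\ge2$. Both violate $\mu(s+\mu)<(s^2-1)/2$.

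### 3.4. Proof of Theorem 3.1. Part 3: one of the functions is not ample

Let this function be $A$. By Lemma 3.5,
$$\alpha_\infty=(p,a),\qquad\alpha_{t_1}=(n),\qquad r_2=1.$$
Since $A$ is not spherical, $n\ge5$. Put $\varepsilon=p/(l\nu_\infty)\le1$. By (3.2),
$$\Phi'<\frac{2m}{\nu_\infty}\Bigl(1-\frac{ln}{3p}\Bigr)\le\frac{3\varepsilon m}{2n}.$$
We also have
$$m-\Phi=\sum_{b\in\beta_{t_1}}\bigl(n-2+b-\gcd(n,b)\bigr). \tag{3.9}$$

*Case $m>n$.* If $m\ge2n$, then $m-\Phi-\Phi'>2n-4-3\varepsilon$. If $m<2n$, then $\Phi'<3\varepsilon$, and (3.9) gives $m-\Phi\ge2n-4$; when $\beta_{t_1}=(m)$, use $\gcd(n,m)\le m-n$. In both cases (3.4) gives $\rho(q)<3\varepsilon$.

However, $\rho(q)=p-l+a-\gcd(a,q)$, and each possibility contradicts this bound:

- If $l=2$, then $p\ge4$, so $\rho(q)\ge2$, while $\varepsilon\le1/2$.
- If $l=1$ and $a\mid p$, then $\rho(q)=n-2\ge3$.
- If $l=1$ and $a\nmid p$, then $\varepsilon\le1/2$, which forces $p=2$. Then $a=3$ and $\varepsilon=1/3$, while $\rho(q)\ge1$.

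*Case $m\le n$.* By (3.9), $m-\Phi\ge n-2$, with equality only if $\beta_{t_1}=(m)$ and $m\mid n$. So (3.4) gives
$$v(n-2)\le N-2\le l-2+a+2j. \tag{3.10}$$
By (3.2), $(1-a/n)(1-j/n)>l/3$. The inequality of arithmetic and geometric means then gives $a+2j<\bigl(3-2\sqrt{2l/3}\bigr)n$.

If $l=2$, it follows that $n\le6$. Then $p,q\in\{2,4\}$, and $\operatorname{lcm}(p,q)\le4<nm/3$, a contradiction. So $l=1$ and $a+2j<1.37n$, which forces $v=1$. By Lemma 3.2, $n\le N\le2+a+j$. Thus $j\ge p-2$.

Suppose $j\ge p-1$, so that $q\le a+1$. If $q\le a$, then $3pq>n(q+p-1)$ implies $3pa>n(n-1)$. This is false, since $pa\le n^2/4$. If $q=a+1$, then $j=p-1$ and
$$n\le N=3+\gcd(a,j)\le3+(n-1)/2.$$
This forces $n=5$ and $p=q=3$, contrary to $l=1$.

Hence $j=p-2$ and $N=n$, and equality holds in (3.4) and in $m-\Phi\ge n-2$. So $m\mid n$, and the fibres of $B$ over $\infty,t_1,t_2$ are $(q,j)$, $(m)$, $(2,1,\dots,1)$. As $B$ is not spherical, $m\ge5$. From $p+q=m+2$ we get $nm<3(m+2)^2/4<2m^2$. Therefore $m=n$ and $q=a+2$.

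The numbers $\gcd(a,q)$ and $\gcd(p,j)$ are now coprime divisors of 2. Hence
$$n=N\le4+\gcd(a,j)\le4+(n-2)/2.$$
The value $n=6$ would give $p=q=4$. So $n=5$, and $\{\alpha_\infty,\beta_\infty\}=\{(4,1),(3,2)\}$. This is the first alternative in case 6, and Theorem 3.1 is proved. □

## 4. Solutions of equation (1.1) for reducible pairs

**Lemma 4.1.** *Let (1.1) be reduced, with $A,B$ irreducible. Suppose that over each of two distinct points $t_1,t_2$, the function $L$ has a point of multiplicity greater than $\frac23\deg L$. Then one of $A,B$ is totally ramified over both $t_1$ and $t_2$.*

*Proof.* We may assume $n,m\ge2$. Let $p_k,q_k$ be the corresponding multiplicities of $A,B$. They are coprime, and $p_kq_k>2nm/3$. The pairs in case 6 have $\delta=12/25$ and $3/8$, so by Theorem 3.1 we may assume that $A$ is spherical. If $A$ has two branch points, we are done.

Otherwise $n\ge3$ and $p_1,p_2\ge3$, so $A$ is polyhedral. One of the $p_k$, say $p_1$, equals 3, and hence $n=4$. The fibres of $A$ over its branch points $t_1,t_2,t_3$ are
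$$(3,1),(3,1),(2,2)\qquad\text{or}\qquad(3,1),(4),(2,1,1).$$
The entries $q_1,q_2$ contribute 4, respectively 5, to the total 6 in (3.1). So $\beta_{t_3}$ has at most one odd entry.

The Riemann–Hurwitz formula for $B$ now gives $q_1+q_2\le(3m+1)/2$. Since $q_1>8m/9$ and $q_2>2m/3$, we get $m<9$, and therefore $q_1=m$. Then $2m/3<q_2\le(m+1)/2$, which is impossible for $m\ge2$. □

**Proposition 4.2.** *Case c) of Proposition 2.1 does not occur for the graph of a reduced double decomposition of a rational function, when $g$ is a local monodromy element.*

*Proof.* Suppose it does, with $X$ the vertex set of $K_{d,d}$. Its halves $X',X''$ give a factorization $A=U\circ P$ with $\deg U=2$. Let $\sigma$ be the deck involution of $U$.

The stabilizer of $X'$ acts on the edges of $\Gamma$ that meet $X'$ as it does on $X'\times X''$. Its actions on $X'$ and $X''$ correspond to the coverings $P$ and $\sigma\circ P$. So this pair is irreducible, and its fibre product is the rational function $P\circ C$.

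As $g$ preserves the halves, the point around which $g$ turns has two distinct $U$-preimages $t_1,t_2$. Over them $P$ has points of multiplicities $p,p'$, and $\sigma\circ P$ has points of multiplicities $p',p$. Lemma 4.1 gives $p=p'=d$, a contradiction. □

We will use the following standard fact. If $n>1$ and the curve $\xi^n=Q(\eta)$ is irreducible of genus zero, then exactly two zeros or poles of $Q$ have order not divisible by $n$, and these two orders are coprime to $n$. This holds because a nontrivial finite cyclic group of Möbius transformations has two fixed points and acts freely elsewhere. Placing the two points at $0$ and $\infty$ gives $Q=F^*$.

**Theorem 4.3.** *If (1.1) is reduced, $\delta(L)>1/3$, and the pair $A,B$ is reducible, then case 4 of Theorem 1.1 holds with $l\ge3$.*

*Proof.* Consider the factorizations (2.1). We have $\delta(\bar L)>1/3$, and $\bar\Gamma$ is not an edge. By Propositions 2.1 and 4.2, $\bar\Gamma$ is a cycle of length $2l\ge6$. The monodromy group of $\bar L$ is therefore dihedral and regular. So we may take $\bar L=J_l(w)$, with $\bar C,\bar D$ the quotients by involutions $w\mapsto\varepsilon_1/w$ and $w\mapsto\varepsilon_2/w$, where $\varepsilon_k^l=1$.

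Write $\mathbb C(C,W)=\mathbb C(\xi)$ and $\mathbb C(D,W)=\mathbb C(\eta)$, and let $W=\tilde P(\xi)=\tilde Q(\eta)$. The edges of $\Gamma$ above an edge of $\bar\Gamma$ form a complete bipartite graph. Hence the pair $\tilde P,\tilde Q$ is irreducible, with fibre product $W$. Moreover, $C$ and $D$ are the quotients of the $\xi$-sphere and the $\eta$-sphere by involutions $\iota,\iota'$ satisfying
$$\tilde P\circ\iota=\varepsilon_1/\tilde P,\qquad \tilde Q\circ\iota'=\varepsilon_2/\tilde Q.$$
In particular, each of $\tilde P,\tilde Q$ has the same multiplicities over $0$ as over $\infty$.

Away from $0$ and $\infty$, the multiplicities of $J_l$ are at most $2\le2l/3$. So $W$ has a zero or a pole of order greater than $\frac23\deg W$, and by the preceding paragraph it has both. By Lemma 4.1 we may assume $\tilde P=\xi^n$.

Rescale $\xi$ so that $\iota(\xi)=1/\xi$. This multiplies $W$ by a $2l$-th root of unity, and changes $L$ at most by a sign. Up to equivalence we now have $C=J_1(\xi)$ and $A=T_{ln}$.

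The curve $\xi^n=\tilde Q(\eta)$ is irreducible of genus zero. If $n>1$, its two exceptional points are exchanged by $\iota'$, because $\iota'$ exchanges zeros and poles of equal order. So for every $n$ we can choose $\eta$ with $\iota'(\eta)=1/\eta$ and $\tilde Q=F^*$.

The identity $\tilde Q(\eta)\tilde Q(1/\eta)=\varepsilon_2$ shows that $R$ is $ln$-symmetric. Finally, $D=J_1(\eta)$ and $B\circ J_1=J_l\circ F^*$, and we may take $\xi=F(z)$ and $\eta=z^n$. □

## 5. Proof of Theorems 1.1 and 1.2

### 5.1. Double decompositions

We may assume that (1.1) is reduced. By Theorems 3.1 and 4.3, it remains to treat an irreducible pair with $A$ spherical.

If $A=z^n$, the standard fact in Section 4 gives case 1. If $A$ is polyhedral, then $\deg A<3p\le15$, so $\deg A\le12$ and case 5 holds. Case 5 also covers $T_3,T_4,T_5$ and $J_2$.

Now let $A=T_n$ or $J_n$, of degree $d\ge6$. Since $p>d/3\ge2$, the point of maximal multiplicity lies over $\infty$, and $p=n$. Put $l=\gcd(n,q)$ as before. Then $l\le2$, and $l=1$ if $A=J_n$.

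Let $o$ be the number of points of odd multiplicity of $B$ over $\pm1$. This number is even. In (3.1), whose total is $2d-2$:

- each of these $o$ points contributes at least $(d-2)/2$;
- the pole of order $q$ contributes at least $d-2$;
- any other pole of order not divisible by $n$ contributes at least $d/2\ge3$.

Hence $o\in\{0,2\}$, and if $o=2$ all other poles of $B$ have orders divisible by $n$.

Suppose $o=0$. Then $B^2-1$ is a square, so $B=J_1\circ B_1$ with $B_1$ rational. Irreducibility excludes $A=J_n$. The curve $T_n(x)=B(y)$ is birational to $\xi^n=B_1(y)$ through $x=J_1(\xi)$. So we may take $B_1=F^*$, which is case 2.

Suppose $o=2$. Move the two points of odd multiplicity to $\pm1$, and the pole of order $q$ to $\infty$. The double cover $B(y)=J_1(w)$ of the $y$-sphere is then $y=J_1(\eta)$. Therefore
$$B\circ J_1=J_1\circ B_1,\qquad B_1(\eta)B_1(1/\eta)=1.$$
The function $B_1$ has order $\pm q$ at $0$, and its orders away from $0,\infty$ are divisible by $n$. With $n=ln'$, we can write $B_1=(\eta^rR^{n'})^l$, where $\gcd(r,n')=1$ and $R$ is $n$-symmetric.

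Form $F$ and $F^*$ with the exponent $n'$. Then
$$B\circ J_1=J_l\circ F^*,\qquad B\circ J_{n'}=J_{n}\circ F=T_n\circ J_1\circ F.$$
The curve $A(x)=B(y)$ is irreducible, so every rational solution factors through $(C,D)$. This gives case 4 if $A=T_n$. If $A=J_n$, comparing degrees gives case 3.

### 5.2. Maximal decompositions

We prove the assertions about maximal decompositions in Theorems 1.1 and 1.2 together. Let $G$ be the group in question, $I$ the cyclic group generated by the given element, and $H$ the stabilizer of a point of its long cycle. In the rational case, maximal decompositions up to equivalence correspond to maximal chains of subgroups from $H$ to $G$.

The hypotheses pass to every interval $H_1\le H_2$ between $H$ and $G$. For rational functions this was noted in Section 2.1. For groups, the ratio $[I\cap H_2:I\cap H_1]/[H_2:H_1]$ is at most 1 and is multiplicative along chains.

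Call two maximal chains *linked* if they are joined by replacements of one subgroup at a time that preserve the multiset of indices. We use induction on $[G:H]$. Let two maximal chains begin with $H<H_1$ and $H<H_1'$. If $H_1=H_1'$, the induction hypothesis applies.

Otherwise put $M=\langle H_1,H_1'\rangle$. It suffices to find two linked maximal chains from $H$ to $M$, one through $H_1$ and one through $H_1'$. We can then extend both by the same chain up to $G$, and apply the induction hypothesis above $H_1$ and above $H_1'$.

Let $\Gamma$ be the connected bipartite graph whose vertices are the cosets of $H_1$ and $H_1'$ in $M$, and whose edges are the cosets of $H$. Each vertex stabilizer acts primitively on the neighbours of that vertex. If one side has twins, their classes are blocks in the neighbourhoods of the vertices on the other side. Each such neighbourhood is then a single class, and connectedness makes $\Gamma$ complete bipartite.

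If there are no twins, Proposition 2.1 applies. Its case c) is excluded by Proposition 4.2 for rational functions, and by $|O|\ge|E|/2$ in Theorem 1.2. Thus $\Gamma$ is complete bipartite or a cycle.

If $\Gamma$ is complete bipartite, then $M=H_1H_1'$. A subgroup $M'$ between $H_1$ and $M$ equals $H_1(M'\cap H_1')$, so $H_1$ is maximal in $M$. The same holds for $H_1'$. The chains $H<H_1<M$ and $H<H_1'<M$ differ in one term and have the same two indices.

If $\Gamma$ is a cycle, then $H$ is normal in $M$ and $M/H$ is dihedral. Work in this quotient, and choose a maximal chain $1=Z_0<\dots<Z_s$ in the rotation subgroup. Start from
$$1<H_1<H_1Z_1<\dots<H_1Z_s=M,$$
and replace $H_1Z_k$ by $Z_{k+1}$ for $k=0,\dots,s-1$ in turn. Each step interchanges two adjacent indices, and the result is $1<Z_1<\dots<Z_s<M$. The same procedure applies to $H_1'$, which completes the induction.

### 5.3. Sharpness and the exceptional pairs

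The following example is from [KZ] and [MP]. Let $S_4$ act on the sphere, put $H=\langle(12)\rangle$, and let $L$ be the map $\mathbb P^1/H\to\mathbb P^1/S_4$. It has degree 12 and a fibre $(4,4,4)$, so $\delta(L)=1/3$. The maximal chains
$$H<S_3<S_4,\qquad H<\langle(12),(34)\rangle<\langle(12),(1324)\rangle<S_4$$
have different lengths.

The subgroups $S_3$ and $\langle(12),(34)\rangle$ define a reduced double decomposition with $\deg A=4$ and $\deg B=6$. This pair is reducible, since $12<24$, and both functions have monodromy group $S_4$. So none of cases 1–6 holds, and both assertions of Theorem 1.1 fail.

For Theorem 1.2, let $S_d\wr S_2$, $d\ge3$, act on the $2d^2$ directed edges of $K_{d,d}$. An element acting on the two halves as a $d$-cycle and a $(d-1)$-cycle has a cycle of length $d(d-1)$. The ratio $d(d-1)/2d^2$ tends to $1/2$. There is a maximal chain of length two through the stabilizer of an edge, and one of length three through the stabilizer of a vertex and $S_d\times S_d$. By the Riemann existence theorem, this group and element occur as the monodromy group and a local monodromy of a covering of the sphere. This completes the proofs of both theorems. □

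Finally, both alternatives in case 6 occur. The first is the curve
$$27x^4(1-x)=64y^3(1-y)^2.$$
For the second, the permutations $(1234)(5678)$ and $(15)(27)$ generate a transitive group, and their product has cycle type $(5,3)$. This group contains a 5-cycle, so it is primitive.

In each pair the two functions are indecomposable, and their Galois closures have different branching orders. By a theorem of Fried [F], a reducible pair of indecomposable functions has a common Galois closure, so both pairs are irreducible. Equation (3.1) shows that both curves have genus zero. The values of $\delta$ are $12/25$ and $3/8$, and none of the functions involved is spherical.
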